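\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\lam}{\lambda_{\ast}}
\newcommand{\K}{\kappa}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Cp}{Cap}

\begin{document}

\title[Concentration and limit laws for the diameter]{Concentration and limit laws for the diameter of inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inhomogeneous random graph $G(n,\K,p)$ for a measurable irreducible kernel $\K$ whose degree function is bounded away from zero. Throughout the range of $p$ in which the graph is connected, its diameter is concentrated on three values, and there are kernels for which all three occur. We find the asymptotic probability that the diameter is at most $k$, for all $p$ and all $k$ outside a finite set determined by $\K$. For every fixed $k$ and an arbitrary kernel, we show that a maximum flow decides whether the diameter is at most $k$, up to a logarithmic factor in the value of the flow. These results sharpen the bounds of Fraiman and Mitsche.
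\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the largest distance in a random graph whose edge probabilities depend on the types of the vertices. Earlier work confines it to a short interval, under restrictions on the kernel and on the density. We remove those restrictions and ask which values in the interval are taken, and with what probabilities.

Fix a Borel probability measure $\mu$ on a separable metric space $\cS$, and a symmetric measurable function $\K:\cS^2\to[0,1]$. Give the vertices of $V=\{1,\dots,n\}$ independent \emph{types} $X_1,\dots,X_n$ with law $\mu$. Given the types, each pair $uv$ is an edge of $G=G(n,\K,p)$ independently with probability $p\K(X_u,X_v)$, where $p=p(n)\in(0,1]$. Put
\[
D=\max\{2,\diam G\},
\]
with $D=\infty$ if $G$ is disconnected. The maximum matters only for complete graphs. An event holds \emph{with high probability} if its probability tends to $1$.

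Let $\lambda(x)=\int\K(x,y)\,d\mu(y)$ and $\lam=\essinf\lambda$. The kernel is \emph{irreducible} if $\iint_{A\times A^c}\K>0$ whenever $0<\mu(A)<1$. We call it \emph{admissible} if it is irreducible and $\lam>0$. It is \emph{bipartite} if, for some measurable $\sigma:\cS\to\{-1,1\}$, it vanishes almost everywhere on $\{\sigma(x)=\sigma(y)\}$. For other kernels we set $\sigma\equiv0$.

Fraiman and Mitsche \cite{FM} attach two graphs to each finite partition of $\cS$ into sets of positive measure. Two parts, possibly equal, are adjacent in the \emph{upper} graph if the essential supremum of $\K$ on their product is positive, and in the \emph{lower} graph if the essential infimum is. Let $\Delta_u$ be the supremum of the diameters of the upper graphs, and $\Delta_\ell$ the infimum of the diameters of the lower graphs that have an edge. With $\Phi=\lceil\log n/\log np\rceil$, their main theorem gives, with high probability,
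\begin{equation}\label{eq:FM}
\max\{\Phi,\Delta_u\}\le\diam G\le\max\{\Phi+1,\Delta_\ell\},
\end{equation}
together with conditions on walks that distinguish $\Phi$ from $\Phi+1$. They assume that $\K$ is admissible and almost everywhere continuous, and that no number $(np)^k/n$ lies between $\log^{-2}n$ and $\log^2n$. Moreover, \eqref{eq:FM} must be read for bounded or slowly growing $\Phi$. Indeed, $\K\equiv1/2$ gives $G(n,p/2)$, whose diameter exceeds $\Phi$ by an unbounded amount when $\log np=o(\sqrt{\log n})$.

In place of partitions we use the iterated kernels, defined by $\K_1=\K$ and $\K_{j+1}(x,y)=\int\K_j(x,z)\K(z,y)\,d\mu(z)$. With all minima taken over $k\ge2$, let
\begin{align*}
\Delta_-&=\min\{k:\K_1+\dots+\K_k>0\text{ a.e.}\},&
\Gamma_-&=\min\{k:\K_k>0\text{ a.e.}\},\\
\Delta_+&=\min\{k:\essinf(\K_{k-1}+\K_k)>0\},&
\Gamma_+&=\min\{k:\essinf\K_k>0\}.
\end{align*}

\begin{theorem}\label{thm:constants}
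If $\K$ is admissible, then $\Delta_u\le\Delta_-\le\Delta_+\le\max\{\Delta_\ell,2\}$ and
\[
\Delta_+\le\Delta_-+2<\infty,\qquad \Gamma_-\le\Gamma_+\le\Gamma_-+2.
\]
The numbers $\Gamma_\pm$ are infinite if and only if $\K$ is bipartite.
\end{theorem}

We also need a replacement for $\Phi$. Let $T$ be the integral operator on $L^2(\mu)$ with kernel $\K$, let $\rho=\|T\|$, and write
\[
d=np,\qquad b=\rho np.
\]
Let $Q$ be Poisson with random mean $d\lambda(X_1)$, and let $\delta$ be the least integer $j\ge1$ with $n\PP(Q\le j)\ge1$. This number plays the role of the minimum degree. It is of order $d$ as soon as $d\ge(1+\eps)\log n/\lam$. Set
\[
\tau_k=\frac{\delta b^{k-1}}{n\log n},\qquad \Psi=\min\{k\ge2:\tau_k\ge1\}.
\]
The next two theorems are our main results.

\begin{theorem}\label{thm:main}
Let $\K$ be admissible, and let $p$ be any sequence for which $\PP(D<\infty)$ is bounded away from zero. Conditionally on $G$ being connected, the following statements hold with high probability.
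\begin{enumerate}[(i)]
\item $D$ lies in a deterministic set of three consecutive integers. Two suffice if $\Psi$ exceeds a constant depending on $\K$.
\item If $\tau_{\Psi-1}\to0$ and $\tau_\Psi/\log\log n\to\infty$, then
\[
\max\{\Psi,\Delta_-\}\le D\le\max\{\Psi+1,\Delta_+\}.
\]
\item Under the assumptions of (ii), $D=\Psi$ if $\Psi\ge\Gamma_+$, and $D\ge\Psi+1$ if $\Psi<\Gamma_-$. For the last assertion with $\Psi=2$, we require $p$ to be bounded away from $1$.
\end{enumerate}
\end{theorem}

For the densities allowed in \cite{FM} with $\Phi=o(\log\log n)$, we have $\Psi=\Phi$ and the assumptions of (ii) hold. Thus (ii) contains \eqref{eq:FM}.

To describe the law of $D$, call an integer $k\ge2$ \emph{regular} if there is $c>0$ such that almost every $(x,y)$ satisfies
\[
\K_k(x,y)\ge c,\qquad\text{or else}\qquad k\ge3,\quad\K_k(x,y)=0,\quad\K_{k-1}(x,y)\ge c.
\]
Every $k\ge\Gamma_+$ is regular, and for a bipartite kernel so is every $k\ge\max\{3,\Delta_+\}$. Hence only finitely many $k$ are irregular. For a stochastic block model, where $\cS$ is finite, every $k\ge\max\{3,\Delta_-\}$ is regular.

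Let $\psi>0$ satisfy $T\psi=\rho\psi$ and $\|\psi\|_2=1$. Consider the branching process whose root has a $\mu$-distributed type $X$, and in which the children of a particle of type $x$ form a Poisson process of intensity $np\,\K(x,y)\,d\mu(y)$. Let $W^{(j)}$ be $b^{-j}$ times the sum of $\psi$ over the types in generation $j$. This is a nonnegative martingale, and we call its limit $W$. Let $(\sigma_u,W_u)$, $u\in V$, be independent copies of $(\sigma(X),W)$. Finally, put
\[
m_k(x,y)=\frac1n\sum_{j=2}^kd^j\K_j(x,y),\qquad t_k(s)=\frac1n\sum_{j=1}^kb^j\bigl(1+(-1)^js\bigr).
\]

\begin{theorem}\label{thm:law}
Let $\K$ be admissible and $k=k(n)\ge2$.
\begin{enumerate}[(i)]
\item If $np/\log^2n\to\infty$ and $k$ is regular, then
\[
\PP(D\le k)=e^{-\Lambda_k}+o(1),\qquad\text{where }\Lambda_k=\binom n2\iint e^{-m_k(x,y)}\,d\mu(x)\,d\mu(y).
\]
\item If $np\le\log^3n$, then
\[
\PP(D\le k)=\E\prod_{u<v}\Bigl(1-e^{-t_k(\sigma_u\sigma_v)W_uW_v}\Bigr)+o(1).
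\]
\end{enumerate}
\end{theorem}

The two ranges overlap and cover every $p$, including the window in which $G$ becomes connected. For example, in (i) the event $D\le k$ has a sharp threshold at $d^k=2n\log n/\essinf\K_k$ when $k\ge\Gamma_+$ is fixed. When $k\to\infty$ and $\K$ is not bipartite, the threshold is at $b^k=2n\log n/(\essinf\psi)^2$.

For irregular $k$ the expected number of paths is misleading, because all short paths may have to pass through a bottleneck. The following quantity accounts for this. Fix $\ell\ge2$ and types $z_0=x$, $z_\ell=y$. For nonempty $I\subset J=\{1,\dots,\ell-1\}$, define a measure on $\cS^I$ by
\[
d\mu_I=\prod_{i:\ i-1,\,i\,\in I\cup\{0,\ell\}}p\K(z_{i-1},z_i)\ \prod_{i\in I}n\,d\mu(z_i).
\]
A \emph{flow} is a measure $\nu$ on $\cS^J$ whose marginals satisfy $\nu_I\le\mu_I$ for all nonempty $I\subset J$. Let $\cp_\ell(x,y)$ be the supremum of the total mass $|\nu|$ over all flows, and let
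\[
\Cp_k(x,y)=-\log\bigl(1-p\K(x,y)\bigr)+\sum_{\ell=2}^k\cp_\ell(x,y),\qquad \cC_k=\min_{u<v}\Cp_k(X_u,X_v).
\]
Note that $\cC_k$ depends on the types but not on the edges.

\begin{theorem}\label{thm:cap}
For every $k\ge2$ there is a constant $A_k$ such that, for $n\ge A_k$, every measurable kernel $\K$, every $p$ and every $s>0$,
\[
\PP(D\le k,\ \cC_k\le s)\le A_ks\qquad\text{and}\qquad\PP(D>k,\ \cC_k\ge s)\le n^2e^{-s/A_k}.
\]
In particular, if $k\ge3$ and $\cC_{k-1}\to0$, $\cC_k/\log n\to\infty$ in probability, then $D=k$ with high probability.
\end{theorem}

Here $\K$ need not be admissible, and it may depend on $n$. The last result shows that three cannot be lowered to two in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:three}
Let $0<a\le1$, $np=n^a$, and let $k>2+1/a$ be an integer. There is an admissible, almost everywhere continuous kernel for which $D-k$ converges in law to $\mathrm{Bin}(2,\vartheta)$ with $0<\vartheta<1$. For $a=1$ we can take $\vartheta=1-1/e$.
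\end{theorem}

One case is left without a formula: we do not find the limit of $\PP(D\le k)$ when $k$ is irregular and $\cC_k$ lies between orders $1$ and $\log n$. We show in Section~\ref{sec:cap} that neither end of this window can be moved, and that the formula in Theorem~\ref{thm:law}(i) can fail inside it.

\subsection{Background and history}
For $G(n,p)$ with $np/\log^3n\to\infty$, Bollob\'as \cite{Bol81} proved that the diameter takes at most two values and found their probabilities. Theorem~\ref{thm:law}(i) extends his Poisson law to kernels. Chung and Lu \cite{CL01} treated smaller densities, and Riordan and Wormald \cite{RW10} extended two-point concentration to all $np\to\infty$. Their work also covers the components of disconnected graphs, which we do not consider. We take from it the idea of comparing neighborhoods to a branching process with a multiplicative error. The expression $\E e^{-tWW'}$ is familiar from work on the distance between two typical vertices, such as \cite{HHM05,BR11}.

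For inhomogeneous graphs, Bollob\'as, Janson and Riordan \cite{BJR07} found the first-order asymptotics of the diameter for finitely many types and constant $np$. Devroye and Fraiman \cite{DF14} located the connectivity threshold at $np=\log n/\lam$; see \cite{GKP26} for recent hitting time results. The closest work to ours is \cite{FM}, and our comparisons refer to its arXiv version. Theorem~\ref{thm:constants} is a measurable counterpart of its inequality $\Delta_\ell\le\Delta_u+2$, proved there when $\Delta_\ell<\infty$. Supports of iterated kernels are used to define distances on graphons in \cite{SPC25}, and our compactness argument is in the spirit of Lov\'asz and Szegedy \cite{LS10}.

The use of Janson's inequality for rooted paths goes back to Spencer \cite{Spe90}. For a constant kernel, $\cp_\ell$ is essentially the smallest expected count of a part of the path, as in the estimate of Janson, {\L}uczak and Ruci\'nski for subgraph containment \cite[Chapter 3]{JLR00}. The passage between flows and covers is related to the capacities of Lyons \cite{Lyo92} and to the spread measures of Talagrand \cite{Tal10}.

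\subsection{Structure of the paper}
Section~\ref{sec:frame} collects notation and quoted results. Theorem~\ref{thm:constants} is proved in Section~\ref{sec:kernels}, and Theorems~\ref{thm:cap} and~\ref{thm:three} in Section~\ref{sec:cap}. In Section~\ref{sec:paths} we estimate the probability that given sets are joined by no short path, and deduce Theorem~\ref{thm:law}(i). In Section~\ref{sec:expansion} we apply this estimate to the boundaries of small neighborhoods and obtain Theorem~\ref{thm:law}(ii). Section~\ref{sec:diameter} puts these results together to prove Theorem~\ref{thm:main}.

\section{Framework}\label{sec:frame}

Outside Section~\ref{sec:cap} the kernel is fixed and admissible. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. We pass to subsequences freely, as it suffices to prove each limit statement along a further subsequence of any given one.

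We write $f\simeq g$ if $f=(1+o(1))g+O(n^{-K})$ for every fixed $K$. An event has \emph{overwhelming probability} if its complement has probability $\simeq0$. By separating the cases $y\le2K\log n$ and $y>2K\log n$, we see that for $y\ge0$
\begin{equation}\label{eq:perturb}
y'=y\bigl(1+O(\log^{-2}n)\bigr)\quad\Longrightarrow\quad e^{-y'}=\bigl(1+O(1/\log n)\bigr)e^{-y}+O(n^{-K}).
\end{equation}

Given $k\ge2$, the pair $uv$ is \emph{far} if $\dist(u,v)>k$ in $G$. The far pairs are the edges of a graph $F$ on $V$, so $D\le k$ if and only if $F=\emptyset$. By taking expectations, almost surely no path of length $j$ joins vertices $u,v$ with $\K_j(X_u,X_v)=0$.

Besides the Chernoff and bounded differences inequalities \cite[Chapter 2]{JLR00}, we use the following bounds.

\begin{lemma}\label{lem:quoted}
Let $(Z_i)$ be a finite family of indicators and $\sim$ a symmetric relation on distinct indices. Let $P_0$ be the probability that all $Z_i$ vanish, and put
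\[
\alpha=\sum_i\E Z_i,\qquad\beta=\sum_i\sum_{j\sim i}\E Z_iZ_j,\qquad\zeta=\max_i\sum_{j\sim i}\E Z_j.
\]
\begin{enumerate}[(i)]
\item \textup{(Harris and Janson; see \cite[Section 2.2]{JLR00}.)} In a graph with independent edges, decreasing events are positively correlated. If each $Z_i$ indicates the presence of a set of edges, and $i\sim j$ means that the two sets meet, then
\[
\prod_i(1-\E Z_i)\le P_0\le e^{-\alpha^2/(\alpha+\beta)}.
\]
\item \textup{(Suen; see \cite[Theorem 3]{Jan98}.)} If any two disjoint subfamilies with no related pair between them are independent, then
\[
P_0\le\exp\Bigl(-\min\Bigl\{\frac{\alpha^2}{8\beta},\frac{\alpha}{6\zeta},\frac\alpha2\Bigr\}\Bigr).
\]
\end{enumerate}
\end{lemma}

We also use the method of moments, with Carleman's criterion on the half-line. It states that a law on $[0,\infty)$ whose moments $M_j$ satisfy $\sum_jM_j^{-1/(2j)}=\infty$ is the only law on $[0,\infty)$ with these moments.

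\section{Iterated kernels}\label{sec:kernels}

We prove Theorem~\ref{thm:constants} by means of two lemmas. The first is a uniform version of the Perron--Frobenius theorem. Changes on null sets do not affect the law of $G$, so we assume that $\lambda\ge\lam$ everywhere, and that $\K(x,y)=0$ whenever $\sigma(x)\sigma(y)=1$. Write $\K^x=\K(x,\cdot)$. Then
\begin{equation}\label{eq:rows}
\K_{j+2}(x,y)=\langle\K^x,T^j\K^y\rangle\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{lem:spectral}
The eigenfunction $\psi$ exists and is unique. After deleting a null set from $\cS$, we have $c\le\psi\le1/\rho$, and there is $\gamma\in[1/2,1)$ such that, uniformly in $x,y$ and $j\ge1$,
\[
\rho^{-j}\K_j(x,y)=\psi(x)\psi(y)\bigl(1+(-1)^j\sigma(x)\sigma(y)\bigr)+O(\gamma^j).
\]
\end{lemma}

\begin{proof}
The operator $T$ is compact and self-adjoint, so $Tf=\pm\rho f$ for some unit vector $f$. For any such $f$,
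\[
\rho\ge\langle|f|,T|f|\rangle\ge|\langle f,Tf\rangle|=\rho.
\]
Hence $T|f|=\rho|f|$, and $\pm f(x)f(y)\K(x,y)\ge0$ almost everywhere. The first fact shows that $\K$ vanishes almost everywhere on $\{f=0\}\times\{f\ne0\}$, so $f\neq0$ almost everywhere by irreducibility. For the eigenvalue $\rho$, the second fact and irreducibility force $f$ to have constant sign. Thus $\rho$ is simple, with eigenfunction $\psi>0$. For the eigenvalue $-\rho$, the second fact says that $\K$ is bipartite. Conversely, if $\K$ is bipartite then $T(\sigma f)=-\sigma Tf$ for all $f$, so $-\rho$ is simple with eigenfunction $\sigma\psi$.

Delete a null set so that the eigenvalue equations hold everywhere. Then $\rho\psi(x)=\langle\K^x,\psi\rangle\le1$. If $\eta>0$ satisfies $\mu\{\psi<\eta\}\le\lam/2$, then also $\rho\psi(x)\ge\eta\lam/2$. The rest of the spectrum lies in $[-\gamma\rho,\gamma\rho]$ for some $\gamma\in[1/2,1)$, and the expansion follows from \eqref{eq:rows}. The case $j=1$ is absorbed by the error term.
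\end{proof}

\begin{lemma}\label{lem:plustwo}
We have $\Delta_+\le\Delta_-+2$ and $\Gamma_+\le\Gamma_-+2$.
\end{lemma}

\begin{proof}
The set $\mathcal K=\{f:0\le f\le1,\ \int f\,d\mu\ge\lam\}$ is weakly compact in $L^2(\mu)$ and contains every $\K^x$. If $A$ is a compact operator, then $\langle f,Ag\rangle$ is weakly sequentially continuous on $\mathcal K^2$. So if it is positive on $\mathcal K^2$, it is bounded away from zero there. For finite $\Gamma_-$, take $A=T^{\Gamma_-}$ and use \eqref{eq:rows} to get $\Gamma_+\le\Gamma_-+2$.

Now let $k=\Delta_-$ be finite, and let $f,g\in\mathcal K$. Then $\langle f,T^jg\rangle>0$ for some $1\le j\le k$. The function $h=\min\{f,T^jg\}$ is nonzero and $\int Th\ge\lam\int h$, so
\[
\langle f,T^{j+2}g\rangle=\langle Tf,T(T^jg)\rangle\ge\|Th\|_2^2>0.
\]
Repeating this, we reach $j\in\{k-1,k\}$. We may therefore take $A=T^{k-1}+T^k$, which gives $\Delta_+\le k+2$.
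\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:constants}]
Clearly $\Delta_-\le\Delta_+$ and $\Gamma_-\le\Gamma_+$. By Lemma~\ref{lem:spectral}, $\Delta_+$ is finite, and so is $\Gamma_+$ unless $\K$ is bipartite. If $\K$ is bipartite, each $\K_k$ vanishes on a set of positive measure. Given Lemma~\ref{lem:plustwo}, only the comparison with partitions remains.

For any two parts $A,B$ of a partition, $\iint_{A\times B}\K_j>0$ for some $j\le\Delta_-$. Splitting this integral according to the parts visited gives a walk of length $j$ in the upper graph. Hence $\Delta_u\le\Delta_-$. If a lower graph has an edge and diameter at most $k$, where $k\ge2$, then any two parts are joined in it by a walk of length $k-1$ or $k$. Integrating along these walks shows that $\Delta_+\le k$.
\end{proof}

The same argument shows that the conditions on walks used in \cite[Section 5]{FM} imply $\Phi<\Gamma_-$ and $\Phi\ge\Gamma_+$, respectively. Here and below we use that each of the properties defining $\Delta_\pm$ and $\Gamma_\pm$ passes from $k$ to $k+1$, because $\lambda\ge\lam$.

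\section{Capacities}\label{sec:cap}

In this section $\K$ is arbitrary, and constants depend only on $k$. We first show that a large flow produces a path. We then show that when all flows are small, the possible paths have a small cover.

Let us note that $\cp_\ell$ is measurable in $(x,y)$. Any measure $\nu=f\mu_J$ with $0\le f\le1$ can be trimmed to a flow by removing mass at most $\sum_I|(\nu_I-\mu_I)^+|$. So $\cp_\ell$ is the supremum of $|\nu|-\sum_I|(\nu_I-\mu_I)^+|$ as $f$ ranges over a fixed countable $L^1$-dense set of such functions.

\begin{lemma}\label{lem:flow}
For large $n$ and $u\ne v$,
\[
\PP(\dist(u,v)>k\mid X_u,X_v)\le\exp\bigl(-c\Cp_k(X_u,X_v)\bigr).
\]
Moreover, if $d\ge1$, then
\begin{equation}\label{eq:uniformflow}
\cp_\ell(x,y)\ge\min\{d,d^\ell/n\}\,\K_\ell(x,y).
\end{equation}
\end{lemma}

\begin{proof}
One of the $k$ terms of $\Cp_k$ is at least $\Cp_k/k$. If it is the first, consider the edge $uv$. Otherwise it suffices to show that, for each flow $\nu=f\mu_J$, there is no path of length $\ell$ with probability at most $e^{-c|\nu|}$.

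Split $V\setminus\{u,v\}$ into classes $V_1,\dots,V_{\ell-1}$ of size at least $n/\ell$. For $w\in\prod_iV_i$, let $Z_w$ indicate that the path $u\,w_1\cdots w_{\ell-1}v$ is present and that an extra coin, with success probability $f(X_{w_1},\dots,X_{w_{\ell-1}})$, succeeds. Write $w\sim w'$ if the two tuples share a vertex. Then Lemma~\ref{lem:quoted}(ii) applies, and $\E Z_w=n^{1-\ell}|\nu|$. Therefore $\alpha\ge\ell^{-\ell}|\nu|$. Also $\zeta\le\ell|\nu|/n\le\ell$, since $|\nu|\le|\mu_{\{1\}}|\le n$. The pairs that agree exactly on the coordinates in $I$ contribute to $\beta$ at most
\[
\int\Bigl(\frac{d\nu_I}{d\mu_I}\Bigr)^2d\mu_I\le|\nu|.
\]
Hence $\beta\le2^\ell|\nu|$, and the first assertion follows.

The marginal of $\mu_J$ on $\cS^I$ is at most $\mu_I\prod(d^g/n)$. The product runs over the gaps of length $g\ge2$ between consecutive elements of $I\cup\{0,\ell\}$. With one gap it is at most $d^{\ell-1}/n$, and with several it is at most $d^\ell/n^2\le d^{\ell-1}/n$. So $\min\{1,n/d^{\ell-1}\}\mu_J$ is a flow. Since $|\mu_J|=d^\ell\K_\ell(x,y)/n$, we obtain \eqref{eq:uniformflow}.
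\end{proof}

\begin{lemma}\label{lem:cover}
For all $x,y,\ell$ and $\eps>0$ there are sets $R_I\subset\cS^I$, $\emptyset\ne I\subset J$, such that every $z\in\cS^J$ has $z_I\in R_I$ for some $I$, and
\[
\sum_I\mu_I(R_I)\le2^\ell\cp_\ell(x,y)+\eps.
\]
\end{lemma}

\begin{proof}
Choose a flow with $|\nu|\ge\cp_\ell(x,y)-\eps n^{-\ell}/2$, and let $R_I=\{d\nu_I/d\mu_I\ge1/2\}$. Then $\mu_I(R_I)\le2|\nu|$. Let $R$ be the set of points that are not covered. The marginal of $\mu_J|_R$ on $\cS^I$ vanishes on $R_I$ and is at most $n^\ell\mu_I$. Thus $\nu+\frac12n^{-\ell}\mu_J|_R$ is a flow, which forces $\mu_J(R)\le\eps$. Add $R$ to $R_J$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cap}]
The second inequality follows from Lemma~\ref{lem:flow} and a union bound. For the first, call $uv$ \emph{thin} if $\Cp_k(X_u,X_v)\le s$. Let $N$ count the thin pairs in $V$, and $N'$ those in $\{1,\dots,n-k\}$. By symmetry,
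\[
\PP(D\le k,\ N\ge1)\le\binom n2\E\bigl[N^{-1};\ \{1,2\}\text{ thin},\ \dist(1,2)\le k\bigr].
\]
Condition on types $X_1,X_2$ that make $\{1,2\}$ thin. The edge between $1$ and $2$ is then independent of $N$. If a path of length $\ell$ joins them, then for some $I$ and some tuple $w=(w_i)_{i\in I}$ of other, distinct vertices, the following event $\cE_w$ occurs: the types of $w$ lie in $R_I$, and the edges appearing in the definition of $\mu_I$ are present. We have $\sum_w\PP(\cE_w)\le\mu_I(R_I)$.

For each $w$, bound $N$ from below by the number of thin pairs in a set of $n-k$ vertices that contains $1,2$ and avoids $w$. This number is independent of $\cE_w$ and has the law of $N'$. Summing over $\ell,I,w$ and letting $\eps\to0$ in Lemma~\ref{lem:cover}, we get
\[
\E[N^{-1};\ \dist(1,2)\le k\mid X_1,X_2]\le2^ks\,\E[1/N'\mid X_1,X_2].
\]
By symmetry again, $\binom{n-k}2\E[1/N';\ \{1,2\}\text{ thin}]\le1$. So the probability in question is at most $2^{k+1}s$ for large $n$.
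\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:three}]
Let $\cS$ consist of $m=k+3$ copies of $(0,1)$, called layers $0,\dots,k+2$, with the uniform measure. Let $\K=1$ within layers and between consecutive layers. Let $\K(x,y)=\K(y,x)=x^a$ if $x$ is in layer $0$ and $y$ in layer $2$, or if $x$ is in layer $k+2$ and $y$ in layer $k$. Elsewhere let $\K=0$.

By Lemma~\ref{lem:flow} and $a(k-2)>1$, with high probability any two vertices in layers $i,j$ are within distance $\max\{|i-j|,k-2\}$. Also with high probability, every vertex has a neighbor in each layer next to its own. Call a vertex of layer $0$ \emph{slow} if it has no neighbor in layer $2$, and a vertex of layer $k+2$ slow if it has none in layer $k$. Let $\chi,\chi'$ indicate the existence of slow vertices in these two layers.

Let the height of a vertex be the index of its layer, except that vertices in the end layers that are not slow have heights $1$ and $k+1$. An edge changes the height by at most one, so $D\ge k+\chi+\chi'$. On the other hand, a slow vertex is within two steps of the layers $2,\dots,k$, and every other vertex is within one step. Two slow vertices at the same end are within distance $k-2$. Hence $D=k+\chi+\chi'$ with high probability.

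Condition on the layer of each vertex. With high probability the layers have sizes $n_i=(1+o(1))n/m$. The vertices of the end layers are slow independently, in layer $0$ with probability
\[
\int_0^1(1-px^a)^{n_2}\,dx=\frac{1+o(1)}n\int_0^\infty e^{-s^a/m}\,ds,
\]
and likewise in layer $k+2$. So $\chi,\chi'$ are asymptotically independent, each with mean tending to $\vartheta=1-\exp(-m^{-1}\int_0^\infty e^{-s^a/m}ds)$.
\end{proof}

We close with the sharpness statements made in the introduction. Take $a=1$ above. Then $\K_k(x,y)\ge cxy$ everywhere, so $\Lambda_k=O(n^{3-k}\log n)\to0$, whereas $\PP(D\le k)\to e^{-2}$. Thus regularity cannot be dropped from Theorem~\ref{thm:law}(i).

Next, a path of length at most $k$ from $x$ in layer $0$ to $y$ in layer $k+1$ must begin with a step to layer $2$, so $\Cp_k(x,y)\le nx$. For fixed $s>0$, with probability bounded away from zero no vertex is slow and some vertex of layer $0$ has type at most $s/n$. On this event $\cC_k\le s$ and, with high probability, $D=k$. At the other end of the window, take $\K\equiv1$ and $d^k=n\log n$. Then $\cC_k\ge\log n$ by \eqref{eq:uniformflow}, while $D>k$ with high probability by Theorem~\ref{thm:law}(i).

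\section{Counting paths}\label{sec:paths}

We now need the probability of having no short path up to a factor $1+o(1)$. In this section $d\ge\frac12\log n$. Let $L=\lceil3\log n/\log\log n\rceil$, so that $\rho^{-L}=n^{o(1)}$ and $b^{L-1}\ge n^{3-o(1)}$.

\begin{lemma}\label{lem:typical}
With overwhelming probability the types are \emph{typical}, in the following sense. For all $u\ne v$, $1\le j\le L$ and $B\subset V$ with $|B|\le\sqrt n$, the conditional expected number of paths of length $j$ from $u$ to $v$ with no interior vertex in $B$ equals
\[
\frac{b^j}n\bigl(\rho^{-j}\K_j(X_u,X_v)+O(n^{-1/3})\bigr)\le\frac{Cb^j}n.
\]
\end{lemma}

\begin{proof}
Write this number as $(d^j/n)\hat\K$, and first let $B=\emptyset$. Given $X_u,X_v$, the mean of $\hat\K$ is $\K_j(X_u,X_v)+O(L^2/n)$. Changing one other type changes $\hat\K$ by at most $L/n$. So a deviation of $n^{-2/5}$ has probability at most $2\exp(-2n^{1/5}/L^2)$. Excluding $B$ changes $\hat\K$ by at most $L|B|/n$. Now use $\rho^{-L}=n^{o(1)}$ and Lemma~\ref{lem:spectral}.
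\end{proof}

\begin{lemma}\label{lem:nopath}
Fix a graph $H$ and $c>0$, and condition on typical types. Let $|B|\le\sqrt n$. For each vertex $u$ of $H$ let $S_u\subset B$, these sets being disjoint and of size at least $s$, where $sd/\log^2n\to\infty$. For an edge $e=uv$ of $H$, let $2\le\ell_e\le L$, and let $\cP_e$ be the family of possible paths from $S_u$ to $S_v$ with length in $[2,\ell_e]$ and interior outside $B$. Suppose that the expected number $\alpha_e$ of these paths in $G$ is at least $c|S_u||S_v|b^{\ell_e}/n$. Then, uniformly,
\[
\PP\Bigl(G\text{ contains no path of }\bigcup_e\cP_e\Bigr)\simeq\exp\Bigl(-\sum_e\alpha_e\Bigr).
\]
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:quoted}(i), with $\alpha=\sum_e\alpha_e$. Condition on the presence of a path $\pi$ from one of the families, and fix $e=uv$. We bound the expected number of paths $\pi'\ne\pi$ of $\cP_e$ that are present and share an edge with $\pi$.

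Traverse $\pi'$ from $S_u$ to $S_v$. It begins with $i\ge0$ shared edges, ends with $i'\ge0$ shared edges, and has $g\ge1$ maximal runs of unshared edges, where $(i,i',g)\ne(0,0,1)$. The only vertices of $\pi$ in $B$ are its ends, and they lie in different sets. So if $i>0$ the initial segment is determined, while if $i=0$ there are $|S_u|$ choices for the first vertex. The same holds at the other end. There are at most $2L^2$ choices for each of the $g-1$ inner shared segments, and at most $L$ for the length of the run before it. By Lemma~\ref{lem:typical}, a run of length $j$ with given ends contributes a factor of at most $Cb^j/n$. Summing over the length $\ell$ of $\pi'$, the expected number is at most
\begin{multline*}
\sum_{\ell\le\ell_e}\ \sum_{(i,i',g)\ne(0,0,1)}|S_u|^{\ind{i=0}}|S_v|^{\ind{i'=0}}(2L^3)^{g-1}\Bigl(\frac Cn\Bigr)^gb^{\ell-i-i'}\\
\le C'|S_u||S_v|\frac{b^{\ell_e}}n\Bigl(\frac1{sb}+\frac{L^3}n\Bigr).
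\end{multline*}
Hence $\beta\le\eta\alpha^2$ with $\eta=o(\log^{-2}n)$, and $P_0\le\exp(-\alpha/(1+\eta\alpha))$.

If $\alpha>2K\log n$, then $P_0$ and $e^{-\alpha}$ are both $O(n^{-K})$. Otherwise $\eta\alpha^2=o(1)$, so $P_0\le(1+o(1))e^{-\alpha}$. In that case each path has probability at most $p^2=O(\alpha/n)$, and the lower bound in Lemma~\ref{lem:quoted}(i) gives $P_0\ge(1-o(1))e^{-\alpha}$.
\end{proof}

\begin{lemma}\label{lem:poisson}
Suppose that $d/\log^2n\to\infty$, that $k\le L$ is regular, and that $\Lambda_k\to\Lambda<\infty$. Then the number of far pairs converges in law to a Poisson variable of mean $\Lambda$, and with high probability the far pairs are disjoint.
\end{lemma}

\begin{proof}
Let $H$ be a fixed graph on a subset $B$ of $V$, and take $S_u=\{u\}$. For $e=uv$, put $\ell_e=k$ if $\K_k(X_u,X_v)>0$, and $\ell_e=k-1$ otherwise. Almost surely $\K_{\ell_e}(X_u,X_v)\ge c\rho^{\ell_e}$ with $c$ independent of $k$. This follows from Lemma~\ref{lem:spectral} for large $k$, and from regularity for the finitely many other values. So Lemma~\ref{lem:nopath} applies, with $\alpha_e=(1+O(n^{-1/3}))m_k(X_u,X_v)$, and by \eqref{eq:perturb}
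\begin{equation}\label{eq:denseH}
\PP(H\subset F)\simeq\E\prod_{uv\in H}e^{-m_k(X_u,X_v)}.
\end{equation}
Paths of length one do not affect this. If $p\le n^{-1/4}$ they contribute a factor $1+o(1)$, and otherwise both sides are $\simeq0$.

Pass to a subsequence on which $k$ is constant, or tends to infinity with fixed parity. Let $Z=\{\K_k=0\}$ if this set has positive measure, and $Z=\cS^2$ otherwise. For large $n$ the set $Z$ does not depend on $n$. There are numbers $t=t(n)$ and a fixed function $g$, bounded away from zero on $Z$, such that $m_k=(1+o(1))tg$ on $Z$ and $m_k/t\to\infty$ off $Z$, uniformly outside a null set. Indeed, $g$ is one of $\K_k$, $\K_{k-1}$ and $\psi(x)\psi(y)$. Since $\Lambda_k=O(1)$, we have $t\to\infty$, and then
\[
\iint e^{-m_k}=\exp\bigl(-(1+o(1))\,t\essinf_Zg\bigr)=O(n^{-2}).
\]
It follows that $e^{-m_k}\le n^{-2+o(1)}$ almost everywhere.

The right side of \eqref{eq:denseH} factorizes over the components of $H$. A component with $j\ge3$ vertices can be placed in $O(n^j)$ ways, and its factor is at most $n^{-2(j-1)+o(1)}=o(n^{-j})$. So the far pairs are disjoint with high probability, and only matchings contribute to the limits of the factorial moments of their number. The $j$-th factorial moment therefore tends to $\Lambda^j$.
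\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:law}(i)]
Let $k\le L$. If $\Lambda_k$ converges, apply Lemma~\ref{lem:poisson}. If $\Lambda_k\to\infty$, fix $\Lambda>0$. The function $p\mapsto\Lambda_k$ is continuous, and its value at $p=1$ tends to zero. So we can increase $p$ until $\Lambda_k=\Lambda$. This does not decrease $\PP(D\le k)$, whence $\limsup\PP(D\le k)\le e^{-\Lambda}$ for every $\Lambda$. Finally, if $k>L$, then $\Lambda_k\le\Lambda_L\to0$ and $\PP(D\le k)\ge\PP(D\le L)\to1$.
\end{proof}

\section{Expansion of neighborhoods}\label{sec:expansion}

In this section $d\le\log^3n$. The first few steps away from a vertex now have a lasting effect on its distances, and far pairs need not be disjoint. We expose these steps and then apply Lemma~\ref{lem:nopath}.

Put $\iota=n\PP(Q=0)$. For fixed $j$, the vertices $1,\dots,j$ are all isolated with probability $(1+O(p+np^2))(\iota/n)^j$. The method of moments, or Chebyshev's inequality if $\iota\to\infty$, gives
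\begin{equation}\label{eq:isolated}
\PP(G\text{ has no isolated vertex})=e^{-\iota}+o(1).
\end{equation}
In the three lemmas of this section we assume that $\iota=O(1)$. For every $\eps>0$ we have $\PP(Q=0)\ge\mu\{\lambda\le\lam+\eps\}e^{-d(\lam+\eps)}$, so this assumption implies $\lam d\ge(1-o(1))\log n$. We identify $Q$ with the number of children of the root, and we fix $r=6$.

\begin{lemma}\label{lem:bp}
With probability $1-o(1/n)$,
\[
Q\le Cd,\qquad cQ/d\le W^{(r)}\le CQ/d,\qquad W=\bigl(1+O(\log^{-2}n)\bigr)W^{(r)}.
\]
\end{lemma}

\begin{proof}
Choose $\eps$ small and $C$ large. A particle of any type then has more than $Cd$ children with probability at most $n^{-2}$, and fewer than $\eps d$ children with probability at most $n^{-0.9}$. Expose the particles of generations $0,\dots,r-1$ one at a time. With probability $1-o(1/n)$, the first event never happens and the second happens at most once. Generation $r$ then has between $\frac12Q(\eps d)^{r-1}$ and $Q(Cd)^{r-1}$ particles. This proves the first two assertions.

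The third is trivial if $Q=0$, so suppose that $W^{(r)}\ge c/d$. Given generation $j$, the variable $b^{j+1}W^{(j+1)}$ is compound Poisson, with mean $b^{j+1}W^{(j)}$ and jumps at most $1/\rho$. Let $\eps_j=2^{r-j}\log^{-2}n$ for $j\ge r$. As long as $W^{(j)}\ge W^{(r)}/2$, the Chernoff bound shows that $|W^{(j+1)}-W^{(j)}|>\eps_jW^{(j)}$ with conditional probability at most
\[
2\exp\bigl(-\rho\eps_j^2b^{j+1}W^{(j)}/3\bigr)\le2\exp\bigl(-c(b/4)^{j-r}\log^2n\bigr).
\]
These bounds sum to $o(1/n)$, and $\sum_j\eps_j=2\log^{-2}n$.
\end{proof}

Consider a rooted tree whose vertices have types. Its \emph{weight} $Y$ is $b^{-r}$ times the sum of $\psi$ over generation $r$ if this number is at least $d^{-2}$, and $Y=0$ otherwise. Its \emph{mark} is $\xi=(s,Y)$, where $s$ is the value of $\sigma$ at the root. For two marks put
\[
q(\xi,\xi')=\exp\bigl(-t_k(ss')YY'\bigr).
\]
Let $\xi_u^*=(\sigma_u,Y_u^*)$, $u\in V$, be the marks of independent copies of the branching process. By Lemma~\ref{lem:bp}, $\PP(Y_u^*=0)=O(1/n)$. Let $F^*$ be the random graph in which, given these marks, each pair $uv$ is an edge independently with probability $q(\xi_u^*,\xi_v^*)$. Our aim is to compare $F$ with $F^*$.

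For $U\subset V$, let $B$ be the set of vertices within distance $r$ of $U$ in $G$. Attach each vertex of $B\setminus U$ to its neighbor of smallest label among those one step nearer to $U$. This gives a forest with one tree rooted at each $u\in U$. Let $S_u$ be generation $r$ of that tree, and $\xi_u^U$ its mark. We write $\xi_u$ for $\xi_u^{\{u\}}$. Two distinct vertices are \emph{close} if their distance is at most $2r+1$, and $U$ is \emph{separated} if it contains no close pair. We record two deterministic facts.
\begin{enumerate}[(F1)]
\item The weight in $\xi_u^U$ is at most the weight in $\xi_u$, because all vertices of $S_u$ are at distance exactly $r$ from $u$.
\item If $u\in U'\subset U$ and no vertex of $U'$ is close to one of $U\setminus U'$, then $\xi_u^U=\xi_u^{U'}$.
\end{enumerate}

In the next two lemmas we assume that $b^k\ge\sqrt n$ and $k\le L$. In particular $k\ge\log n/(6\log\log n)$.

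\begin{lemma}\label{lem:forest}
Let $U$ have fixed size, let $H$ be a graph on $U$, and let $g$ be a measurable function with values in $[0,1]$. The following hold uniformly in $g$.
\begin{enumerate}[(i)]
\item If $g$ is a function of the typed trees, with the labels of non-roots forgotten, then its mean for the forest is $\simeq$ its mean for independent branching processes stopped at generation $r$.
\item Let $g$ be a function of the marks that vanishes unless all endpoints of edges of $H$ have positive weight. Then
\[
\E[g(\xi^U);\ H\subset F,\ U\text{ separated}]\simeq\E[g(\xi^*);\ H\subset F^*].
\]
\item For any function $g$ of the marks and any fixed $K$,
\[
\E[g(\xi^U);\ H\subset F,\ U\text{ not separated}]\le n^{-1+o(1)}\E[g(\xi^*);\ H\subset F^*]+O(n^{-K}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With overwhelming probability, all degrees in $G$ and all relevant offspring numbers are at most $\log^4n$. So we need only consider forests with $|B|\le\log^{25}n$.

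(i) Let $B^\circ$ be the union of generations $0,\dots,r-1$. A given labeled forest is obtained exactly when its edges are present, certain other pairs inside $B$ are absent, and there is no edge from $B^\circ$ to $V\setminus B$. Integrate out the types outside $B$. The density of this forest at types $(x_v)_{v\in B}$ is then
\[
\bigl(1+O((p+np^2)|B|^2)\bigr)\prod_{vw\text{ in the forest}}p\K(x_v,x_w)\prod_{v\in B^\circ}e^{-d\lambda(x_v)}.
\]
Without the first factor, this is the density for the branching processes when the non-roots receive independent uniform labels from $V$. Given the trees, all labels are distinct with probability $1-O(|B|^2/n)$. This proves (i).

(ii) Condition on typical types and on the labeled forest. The pairs that are not constrained by the forest remain independent, with their original probabilities. Let $\cE_1$ be the event that some unconstrained pair inside $B$ is an edge. Then $\PP(\cE_1)\le p|B|^2\le n^{-1+o(1)}$. If $\cE_1$ fails, then $G[B]$ is the forest itself, and so $U$ is separated.

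Suppose that the endpoints of the edges of $H$ have positive weights. Their sets $S_u$ have size at least $cd^4$. For $e=uv\in H$ write $s=\sigma(X_u)\sigma(X_v)$, and let $Y,Y'$ be the two weights. Take $\ell_e=k-2r$, unless $1+(-1)^ks=0$. In that case no path of length $k-2r$ can join $S_u$ to $S_v$, and we take $\ell_e=k-2r-1$. Since $r$ is even, $\sigma$ takes the value $\sigma(X_u)$ throughout $S_u$. Lemmas~\ref{lem:spectral} and~\ref{lem:typical} give
\[
\alpha_e=YY'\sum_{j=2}^{\ell_e}\frac{b^{j+2r}}n\bigl(1+(-1)^js+O(\gamma^j+n^{-1/3})\bigr)=\bigl(1+O(\log^{-2}n)\bigr)t_k(s)YY'.
\]
Indeed, $t_k(s)\ge b^{k-1}/n$, so the relative error is $O(b\gamma^k+bn^{-1/3}+b^{2r+2-k})$. Let $\cE_0$ be the event that no path of $\bigcup_e\cP_e$ is present. These paths use only unconstrained pairs, none of them inside $B$. So $\cE_0$ is independent of $\cE_1$, and Lemma~\ref{lem:nopath} and \eqref{eq:perturb} give
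\[
\PP(\cE_0)\simeq q_H:=\prod_{uv\in H}q(\xi_u^U,\xi_v^U).
\]
Since $H\subset F$ implies $\cE_0$, this is the required conditional upper bound.

For the lower bound we may assume that $H$ has an edge and that $q_H\ge n^{-K}$. Then $b^k\le n^{1+o(1)}$. Let $\cE_2$ be the event that there are two edge-disjoint paths of total length at most $k$, each with ends in $B$ and a nonempty interior outside $B$. By Lemma~\ref{lem:typical},
\[
\PP(\cE_2)\le C|B|^4k^2b^k/n^2=o(1).
\]
If $\cE_1$ and $\cE_2$ fail, then a path of length at most $k$ between the ends of $e\in H$ leaves $B$ exactly once, and so it contains a path of $\cP_e$. Thus $\cE_0\cap\cE_1^c\cap\cE_2^c$ implies that $H\subset F$ and that $U$ is separated. The three events are decreasing, so their intersection has probability at least $(1-o(1))\PP(\cE_0)$. Now apply (i) to $gq_H$.

(iii) Condition as before, and delete the edges of $H$ at vertices of weight zero. This does not change $q_H$. The event in (iii) implies $\cE_0\cap\cE_1$, which has probability at most $n^{-1+o(1)}\PP(\cE_0)$. Apply (i) again.
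\end{proof}

The moments of the number of far pairs may be unbounded, since one vertex of small weight can lie in very many of them. In the next proof such a vertex is counted only once.

\begin{lemma}\label{lem:compare}
We have $\PP(F=\emptyset)=\PP(F^*=\emptyset)+o(1)$.
\end{lemma}

\begin{proof}
Fix $M\ge1$ and put $h(\xi)=n\E[q(\xi,\xi_1^*);\,Y_1^*>0]$. Call a mark \emph{weak} if its weight is zero or $h(\xi)>M$, and \emph{strong} otherwise. Decreasing the weight of a weak mark leaves it weak. A vertex $u$ is weak or strong in $F$ according to $\xi_u$, and in $F^*$ according to $\xi_u^*$. Let $a=n\PP(\xi_1^*\text{ is weak})$.

\begin{claim}\label{cl:lonely}
In both $F$ and $F^*$, the expected number of weak isolated vertices is at most $(1/M+o(1))a+o(1)$.
\end{claim}

In $F^*$, a vertex of weight zero is adjacent to all others, and any other weak vertex is isolated with probability at most $(1-M/n)^{n-1}$. Now consider $F$. By Lemmas~\ref{lem:bp} and~\ref{lem:forest}(i), the probability that $u$ has weight zero but is not isolated in $G$ is $o(1/n)$. A vertex that is isolated in $G$ is far from all others. It remains to consider the event $A$ that $u$ has positive weight and $h(\xi_u)>M$.

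On $A$, let $R$ be the number of neighbors of $u$ in $F$ that have positive weight, divided by $h(\xi_u)$. Far pairs are separated, so (F2) and Lemma~\ref{lem:forest} give $\E[R;A]\simeq\PP(A)$. Expand $\E[R^2;A]$ as a sum over two neighbors $v,v'$. The terms with $v=v'$ contribute at most $\E[R;A]/M$. The terms in which $U=\{u,v,v'\}$ is a separated triple contribute $\simeq\PP(A)$. In the remaining terms we still have $\xi_u^U=\xi_u$, by (F2). Since $n\E q(\xi,\xi_1^*)=h(\xi)+O(1)$, Lemma~\ref{lem:forest}(iii) bounds their contribution by $o(\PP(A))+O(n^{-2})$. Therefore
\[
\PP(A,\ R=0)\le\E[(R-1)^2;A]\le(1/M+o(1))\PP(A)+O(n^{-2}).
\]
Summing over $u$ proves the claim.

Suppose first that $a>\sqrt M$. By (F1) and Lemma~\ref{lem:forest}(i), the number of weak vertices in $F$ has mean $(1+o(1))a$ and second moment at most $(1+o(1))(a+a^2)$. So it is at least $a/2$ with probability at least $1-4/a-o(1)$. If $F=\emptyset$, all weak vertices are isolated in $F$. Claim~\ref{cl:lonely} and Markov's inequality now give $\PP(F=\emptyset)\le6M^{-1/2}+o(1)$. The same bound holds for $F^*$.

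From now on let $a\le\sqrt M$. Let $a'$ be the expected number of edges of $F^*$ with two strong ends. Select each pair of vertices independently with probability $\theta=\min\{1,M^2/a'\}$. An \emph{obstacle} is a weak vertex, or a selected edge with two strong ends. Let $N$ and $N^*$ be the numbers of obstacles in $F$ and $F^*$.

\begin{claim}\label{cl:moments}
We have $\PP(N=0)=\PP(N^*=0)+o(1)$.
\end{claim}

Consider any collection of vertices and pairs whose union has $m$ vertices. Then, with $C=C(M)$,
\begin{equation}\label{eq:config}
\PP(\text{all of them are obstacles in }F^*)\le(C/n)^m.
\end{equation}
To see this, note that a weak vertex costs $a/n$ and lies in no other obstacle. In each component formed by the pairs, keep a spanning tree and remove its leaves one by one. Each removal costs at most $M/n$, because the leaf has positive weight and its neighbor is strong. The last edge costs at most $M^2/\binom n2$. This proves \eqref{eq:config}, and hence
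\begin{equation}\label{eq:carleman}
\E(N^*)^j\le\sum_{m\le2j}\binom nmm^{2j}(C/n)^m\le e^C(2j)^{2j}.
\end{equation}

Let $N_j$ count the $j$-tuples of obstacles in $F$, with repetitions allowed, whose union is separated. By (F2) and Lemma~\ref{lem:forest}(ii), $\E N_j=\E(N^*)^j+o(1)$. We have $N^j=N_j$ outside the event $\mathcal B$ that the union of some two obstacles is not separated. We shall show that, for each fixed $j$,
\begin{equation}\label{eq:two}
\PP(\mathcal B)\le n^{-1+o(1)}\qquad\text{and}\qquad\E N^j\le n^{o(1)}.
\end{equation}
The Cauchy--Schwarz inequality then gives $\E[N^j;\mathcal B]\to0$, so $\E N^j=\E(N^*)^j+o(1)$. Along a subsequence all these moments converge. By \eqref{eq:carleman} and Carleman's criterion, $N$ and $N^*$ then have the same limit law, which proves the claim.

For the first bound in \eqref{eq:two}, define the $U$-obstacles inside a set $U$ just as the obstacles of $F$, but using the marks $\xi_u^U$. Call $U$ a \emph{witness} if $|U|\le4$, $U$ is not separated, and $U$ is a union of $U$-obstacles. By Lemma~\ref{lem:forest}(iii) and \eqref{eq:config}, the expected number of witnesses is at most $n^{-1+o(1)}$. So it suffices to find a witness on $\mathcal B$.

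Let $U$ be a union of two obstacles that is not separated, and suppose that it is not a witness. By (F1), some $u\in U$ has $\xi_u$ strong and $\xi_u^U$ weak. By (F2), $u$ is close to some $v\in U$, and so $u$ and $v$ belong to different obstacles. Any other $z\in U$ forms a far pair with $u$ or with $v$. As $k>4r+2$, it is close to neither. Thus the marks of $u$ and $v$ are the same relative to $U$, to $\{u,v\}$ and to $\{u,v,z\}$. If $\xi_v^U$ is weak, then $\{u,v\}$ is a witness. Otherwise $\xi_v$ is strong by (F1), so the obstacle containing $v$ is a pair $vz$. Since $\xi_z^{\{u,v,z\}}=\xi_z$, the set $\{u,v,z\}$ is then a witness.

For the second bound in \eqref{eq:two}, note that with overwhelming probability each vertex is close to at most $\omega=\log^{53}n$ others. Fix such a graph and the selected pairs, and pick each vertex independently with probability $1/\omega$. Keep an obstacle if its vertices are picked and no vertex close to one of them is. This has probability at least $\omega^{-2}(1-1/\omega)^{2\omega}\ge1/(16\omega^2)$. The union of the kept obstacles is separated. By Jensen's inequality, $N^j\le(16\omega^2)^jN_j$. Since always $N\le n^2$, the second bound follows, and Claim~\ref{cl:moments} is proved.

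By Claim~\ref{cl:lonely}, $\PP(F=\emptyset)\le\PP(N=0)+M^{-1/2}+o(1)$, and likewise for $F^*$. If $\theta=1$, then $N=0$ implies $F=\emptyset$, and $N^*=0$ implies $F^*=\emptyset$. If $\theta<1$, the number of obstacles of $F^*$ that are pairs has mean $M^2$ and variance at most $M^2+2M^3$, so $\PP(N^*=0)\le3/M$. With Claim~\ref{cl:moments}, we have in every case
\[
|\PP(F=\emptyset)-\PP(F^*=\emptyset)|\le6M^{-1/2}+o(1).
\]
Since $M$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:law}(ii)]
Let $\Pi_k$ be the product in the statement, and $Q_u$ the number of children of the root in the $u$-th process. If some $Q_u$ is zero, then $\Pi_k=0$. So if $\iota\to\infty$, both sides tend to zero, by \eqref{eq:isolated}. Assume that $\iota=O(1)$. If $b^k<\sqrt n$, both sides again tend to zero, because $\PP(\dist(1,2)\le k)$ and $\E\Pi_k\le\E[t_k(\sigma_1\sigma_2)W_1W_2]$ are $O(b^k/n)$.

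Next let $b^k\ge\sqrt n$ and $k\le L$. With high probability all $n$ processes satisfy Lemma~\ref{lem:bp}. Writing $q_{uv}=q(\xi_u^*,\xi_v^*)$, we then get from \eqref{eq:perturb} that
\[
e^{-t_k(\sigma_u\sigma_v)W_uW_v}=(1+O(1/\log n))q_{uv}+O(n^{-3}).
\]
If $\sum q_{uv}\le\sqrt{\log n}$, these errors sum to $o(1)$. Otherwise $\Pi_k$ and $\prod(1-q_{uv})$ are both $o(1)$. Hence $\E\Pi_k=\PP(F^*=\emptyset)+o(1)$, and Lemma~\ref{lem:compare} applies.

Finally, for $k\ge L$, Lemma~\ref{lem:bp} shows that with high probability $\Pi_k$ differs by $o(1)$ from the indicator that all $Q_u$ are positive. So $\E\Pi_k=e^{-\iota}+o(1)$. The probability $\PP(D\le k)$ lies between $\PP(D\le L)=\E\Pi_L+o(1)$ and the probability in \eqref{eq:isolated}. It is therefore also $e^{-\iota}+o(1)$.
\end{proof}

\section{Bounding the diameter}\label{sec:diameter}

We now derive Theorem~\ref{thm:main}. Assume that $\PP(D<\infty)$ is bounded away from zero. By \eqref{eq:isolated}, we may pass to a subsequence that falls in one of two cases. In the \emph{dense} case $d>\log^3n$. Then $\delta=\Theta(d)$ by the Chernoff bound, so $b^k/n=\Theta(\tau_k\log n)$. In the \emph{sparse} case $d\le\log^3n$ and $\iota=O(1)$. In both cases $b\ge c\log n$.

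The theorem rests on four statements about a sequence $k=k(n)\ge2$.
\begin{enumerate}[(a)]
\item If $\tau_k\to0$, then $\PP(D\le k)\to0$.
\item If $\tau_{k-1}\to0$ and $k<\Gamma_-$, then $\PP(D\le k)\to0$. For $k=2$ we require $p$ to be bounded away from $1$.
\item If $\tau_k/\log\log n\to\infty$ and $k\ge\Gamma_+$, then $\PP(k<D<\infty)\to0$.
\item If $\tau_{k-1}/\log\log n\to\infty$ and $k\ge\Delta_+$, then $\PP(k<D<\infty)\to0$.
\end{enumerate}
We treat constant and growing $k$ separately.

\begin{lemma}\label{lem:fixed}
With high probability $D\ge\Delta_-$. Statements (a)--(d) hold for constant $k$.
\end{lemma}

\begin{proof}
Suppose that $\Delta_->2$. With high probability, one of the disjoint pairs $\{2i-1,2i\}$ has types at which $\K_1+\dots+\K_{\Delta_--1}$ vanishes. Hence $D\ge\Delta_-$. Similarly, in (b) with $k=2$, one of these pairs is a non-edge at whose types $\K_2$ vanishes.

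In the sparse case $b^k<\sqrt n$. So $D>k$ with high probability, and the assumptions of (c) and (d) cannot hold. Consider the dense case. Under the assumptions of (c) or (d), \eqref{eq:uniformflow} gives $\essinf\Cp_k/\log n\to\infty$, and we apply Theorem~\ref{thm:cap}.

For (a) and (b), realize $G$ as a subgraph of a copy of $G(n,p)$ that is independent of the types. Statement (a) follows from Theorem~\ref{thm:law}(i) for the kernel $1$. In (b) with $k\ge3$, the quantity $\Lambda_{k-1}$ for the kernel $1$ tends to infinity. Add random edges to $G(n,p)$, increasing its density until this quantity equals a constant $\Lambda$. By Lemma~\ref{lem:poisson}, the pairs at distance greater than $k-1$ in the larger graph are disjoint with high probability, and their number is asymptotically Poisson with mean $\Lambda$. Each of them independently satisfies $\K_k(X_u,X_v)=0$ with a fixed probability $c>0$, and is then far in $G$. So $\limsup\PP(D\le k)\le e^{-c\Lambda}$ for every $\Lambda$.
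\end{proof}

\begin{lemma}\label{lem:degree}
In the sparse case, with high probability some $Q_u$ is at most $C\delta$, and every nonzero $Q_u$ is at least $c\delta$.
\end{lemma}

\begin{proof}
Let $g_j=n\PP(Q\le j)$. Since $\PP(Q=i+1)\ge\lam d\,\PP(Q=i)/(i+1)$, we have $g_{j+1}\ge\lam d\,g_j/(j+1)$. For $1\le j\le\lam d/4$, it follows that
\[
g_{2j}\ge\Bigl(\frac{\lam d}{2j}\Bigr)^jg_j\ge\frac{\lam d}2\,g_j.
\]
If $\delta\le\lam d/4$, this gives $g_{2\delta}\to\infty$. Otherwise we use $\PP(Q\le2d)\ge1/2$. This proves the first assertion, and the last bound also shows that $\delta\le2d$. For the second assertion let $j=\lfloor\min\{(\delta-1)/2,\lam d/4\}\rfloor$, so that $j+1\ge c\delta$. If $j=0$ there is nothing to prove. If $j\ge1$, then $g_{2j}<1$ and hence $g_j\to0$.
\end{proof}

\begin{lemma}\label{lem:growing}
Statements (a)--(d) hold when $k\to\infty$.
\end{lemma}

\begin{proof}
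Put $\tau=\tau_{k-1}$ if $\K$ is bipartite, and $\tau=\tau_k$ otherwise. By Theorem~\ref{thm:constants}, the assumptions of (a) or (b) imply $\tau\to0$, and those of (c) or (d) imply $\tau/\log\log n\to\infty$.

In the dense case, Lemma~\ref{lem:spectral} gives $m_k\ge c\tau\log n$ everywhere, and $m_k\le C\tau\log n$ on a set of measure at least $c$. So $\Lambda_k\to\infty$ if $\tau\to0$, and $\Lambda_k\to0$ if $\tau\to\infty$. Apply Theorem~\ref{thm:law}(i).

In the sparse case we use Theorem~\ref{thm:law}(ii), and we may assume the conclusions of Lemmas~\ref{lem:bp} and~\ref{lem:degree} for the $n$ processes. Write $y_{uv}=t_k(\sigma_u\sigma_v)W_uW_v$. For all pairs, $t_k(\sigma_u\sigma_v)\ge c\tau d\log n/\delta$. With high probability, for each $u$ there are at least $cn$ indices $v$ with $t_k(\sigma_u\sigma_v)\le C\tau d\log n/\delta$.

If $\tau\to0$, choose $u$ with $Q_u\le C\delta$. Then $y_{uv}=o(\log n)$ for at least $cn$ indices $v$, so $\Pi_k\le\exp(-n^{1-o(1)})$.

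If $\tau/\log\log n\to\infty$, then all pairs with $Q_u,Q_v\ge1$ satisfy
\[
y_{uv}\ge c\,\tau\,\frac{\log n}d\max\{Q_u,Q_v\}.
\]
We claim that the sum of $e^{-y_{uv}}$ over these pairs tends to zero in probability. For $d\ge2\log n/\lam$ this is clear, as then all $Q_u\ge cd$ with high probability. For smaller $d$ we have $y_{uv}\ge3\max\{Q_u,Q_v\}\log d$. Also $n\PP(Q\le j)\le\iota\sum_{i\le j}d^i/i!\le Cd^j$. So the sum is bounded by a variable of mean at most $\sum_{j\ge1}C^2d^{2j}d^{-3j}=o(1)$, as claimed. It follows that $\PP(D\le k)=e^{-\iota}+o(1)$. By \eqref{eq:isolated}, this is at least $\PP(D<\infty)-o(1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:fixed} and~\ref{lem:growing}, statements (a)--(d) hold for every sequence $k$, and $D\ge\Delta_-$ with high probability.

For (i), let $j\ge2$ be least with $\tau_j\ge b^{-1/2}$, so that $j\in\{\Psi-1,\Psi\}$. Then $\tau_{j+1}/\log\log n\to\infty$ and $\tau_{j-1}\to0$. For $j=2$ the latter holds because $\tau_1\le2/\log n$. By (a) and (d),
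\[
\max\{j,\Delta_-\}\le D\le\max\{j+2,\Delta_+\}.
\]
By Theorem~\ref{thm:constants}, this interval contains at most three integers. If $\Psi\ge\Gamma_+$, then (c) gives $D\in\{j,j+1\}$. If $\K$ is bipartite and $\Psi\ge\max\{4,\Delta_+\}$, then (b) gives $D\in\{j+1,j+2\}$.

Part (ii) follows from (a) with $k=\Psi-1$, which is needed only when $\Psi\ge3$, and from (d) with $k=\max\{\Psi+1,\Delta_+\}$. Part (iii) follows from (b) and (c) with $k=\Psi$.
\end{proof}

\end{document}
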